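\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tl}{\underline{\theta}}
\newcommand{\tu}{\overline{\theta}}
\newcommand{\ql}{\underline{q}}
\newcommand{\qu}{\overline{q}}
\newcommand{\Lag}{\mathcal{L}}

\title{\textbf{Optimal Disclosure of Customer Data\\ for Every Type Distribution}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A firm can sell its customer a message that wins him a discount from a later seller. Sun (2026) determines when this beats privacy with two customer types, and solves a uniform case. We solve the problem for every compactly supported type distribution when the chance of a high downstream valuation rises linearly with the type. Disclosure is strictly optimal exactly when the downstream pricing threshold lies in an explicit interval. With three or more types, that interval can extend past the prior. Five contracts always suffice and are sometimes necessary. Without linearity, but with a concave revenue curve, we give an exact test for privacy in the convex case and show that every optimal menu can be infinite.

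\medskip
\noindent\textsc{Keywords}: information design, privacy, sequential contracting, screening.\\
\textsc{JEL}: D82, D83, L86.
\end{abstract}

\section{Introduction}

A purchase says something about what the customer will pay elsewhere. The firm that observes it can pass on just enough to make a later seller lower her price, and can charge the customer for the service. A carmaker, for instance, might recommend some of its buyers to an insurer. The difficulty is that the customers who would pay most for the recommendation are the ones who make it least persuasive.

\citet{Sun} models this trade and its effect on third parties. His Theorem~1 says exactly when disclosure beats privacy if the customer has two types. His Theorem~2 allows a continuum of types under \emph{linear exposure}, meaning that the probability of a high downstream valuation is affine in the type. It gives a Lagrangian construction for regular distributions, and an explicit mechanism for the uniform distribution under further parameter restrictions. Three questions remain. When does disclosure pay with more than two types? What does the firm then sell? And what survives without linearity?

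Our main result, Theorem~\ref{thm:region}, answers the first question under linear exposure. It allows atoms, gaps and nonmonotone virtual values. Disclosure is strictly optimal if and only if the downstream seller's pricing threshold lies in an open interval. The endpoints come from linear programs in two variables and do not depend on the size of the discount. Linearity is automatic with two types, so Sun's region is a special case. One conclusion of the binary model fails in general: with three types, the firm may disclose even though silence would win every customer the discount.

Theorem~\ref{thm:menu} answers the second question in the same generality. Given one multiplier, the firm's problem splits into three unrelated posted-price problems. An optimal menu needs at most five contracts, and this bound is sharp. Sun's rationing at the top corresponds to a tie in one of the three problems. For other distributions the top type gets the discount for sure while a middle type never does.

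Theorem~\ref{thm:curved} drops linearity, and with it the one-dimensional reduction on which Sun's analysis rests. It assumes a concave revenue curve and a prior that does not earn the discount. We bound revenue for every smooth increasing exposure and attain the bound under curvature conditions. For convex exposure the bound yields a necessary and sufficient condition for privacy. We also show that no finite bound on menu size extends to nonlinear exposure.

Section~\ref{sec:example} gives an example and Section~\ref{sec:model} the model. Sections~\ref{sec:linear} and~\ref{sec:curved} treat linear and nonlinear exposure. Section~\ref{sec:pop} returns to third parties, and Section~\ref{sec:end} states what is left open. Proofs are in the Appendix.

\subsection{Related literature}

The closest paper is \citet{Sun}. We take from it the model, the aggregation of obedience constraints, and the index that combines supply with the probability of a discount. The question goes back to \citet{CP}, who give conditions under which an upstream principal offers full privacy to an agent who already knows his valuations. The signal is a commitment in the sense of \citet{KG}. \citet{D20,D21} studies disclosure from a mechanism to an aftermarket, and \citet{Corrao} a mediator who is paid by the informed party. Here the firm sells a good and a message separately, and its ability to substitute one for the other drives the results.

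Several of our tools are familiar. Writing a monotone allocation as an average of posted prices follows \citet{Myerson} and \citet{RZ}. Optimizing it level by level is close to the ironing of \citet{Toikka}. That one aggregate constraint calls for one randomization also appears in \citet{DKA}. What we add is that only three kinds of levels occur and that they can be chosen independently. This is what makes the disclosure region computable.

With nonlinear exposure, single crossing fails and nonlocal incentive constraints matter, as in \citet{Yang} and \citet{APV}. Concavity of revenue in price is used by \citet{CheGale} and \citet{DHP} in other screening problems. Infinite optimal menus are known for two-dimensional types \citep{DDT}; ours arise with a uniform scalar type.

\section{An Illustrative Example}\label{sec:example}

A customer values a firm's product at $\theta\in\{0,10,30\}$, with probabilities $0.8$, $0.1$ and $0.1$. He will later value a policy at $18$ with probability $\theta/30$, and at $3$ otherwise. The insurer quotes $3$ if the high value has probability below $1/6$. This discount is worth $\theta/2$ to type $\theta$.

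The insurer's prior is $2/15<1/6$, so under privacy everyone is discounted. The firm cannot charge for this, since the lowest type values the discount at zero. It sells its product at $30$ and earns $3$. With two types, a discounted prior always makes privacy optimal.

Suppose instead that the firm offers the following menu.
\begin{center}
\begin{tabular}{cccc}
\toprule
Type & Chance of the product & Chance of a recommendation & Price\\
\midrule
$0$ & $0$ & $0.9$ & $0$\\
$10$ & $0.5$ & $0$ & $0.5$\\
$30$ & $1$ & $1$ & $30.5$\\
\bottomrule
\end{tabular}
\end{center}
Each type is willing to choose his own row. The insurer's belief is $5/41<1/6$ after a recommendation and $5/27>1/6$ otherwise, so she discounts only recommended customers. Revenue rises to $3.1$.

The middle type makes this possible. He gives up the discount in exchange for a chance at a product he would not have bought. His presence among the unrecommended customers makes the high quote credible. The firm can then degrade the free contract and raise its other prices.

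\section{Model}\label{sec:model}

A risk-neutral buyer meets seller $S_1$ and then seller $S_2$. Both have zero cost. The buyer privately knows his value $\theta$ for the first good. Its distribution $F$ has compact support $\Theta\subset[0,\infty)$, with least and greatest elements $\tl<\tu$. His value for the second good is $H$ or $L$, where $H>L>0$, and he learns it only on meeting $S_2$. It equals $H$ with probability $\beta(\theta)$. The \emph{exposure} $\beta$ is continuous and strictly increasing.

Write $\Delta=H-L$ and $q^*=L/H$. Seller $S_2$ posts $L$, a discount, if her belief in $H$ is below $q^*$. She posts $H$ if it is above $q^*$, and does as $S_1$ prefers if indifferent.

Seller $S_1$ commits to a probability of trade $x$, a payment $t$ and a signal to $S_2$, each a Borel function of the buyer's report. Let $\phi$ be the resulting probability of a discount. Type $\theta$ reporting $\theta'$ receives
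\[
\theta x(\theta')+\Delta\beta(\theta)\phi(\theta')-t(\theta').
\]
A mechanism is \emph{admissible} if every type is willing to report truthfully and obtains a payoff $u(\theta)\ge0$. A \emph{contract} is a value of $(x,\phi,t)$.

Merge the messages that lead to the same price. Then $\phi$ is induced by some signal if and only if $\E[(\beta-q^*)\phi]\le0\le\E[(\beta-q^*)(1-\phi)]$. These two inequalities amount to one obedience constraint:
\begin{equation}\label{eq:O}
G(\phi)\equiv\E[(\beta-q^*)\phi]+(q^*-\E\beta)^+\le0. \tag{O}
\end{equation}
Throughout, $a^\pm=\max\{\pm a,0\}$ and $\E[h;T]=\E[h\ind_T]$. Let $V$ be the supremum of $\E t$ over admissible mechanisms satisfying \eqref{eq:O}.

A \emph{tail} is a set $T\subseteq\Theta$ that contains every type above any of its members. Put $p(T)=\inf T$ and $R(T)=p(T)F(T)$, with $R(\emptyset)=0$. Monopoly revenue from the first good is $R^*=\max_TR(T)>0$. The best revenue with an uninformative signal is
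\[
V_0=R^*\ \text{ if }q^*<\E\beta,\qquad V_0=R^*+\Delta\beta(\tl)\ \text{ if }q^*\ge\E\beta .
\]
Disclosure is \emph{strictly optimal} if $V>V_0$. Otherwise privacy is optimal.

\begin{assumption}[Maintained throughout]\label{ass:main}
$\beta(\tl)<q^*<\beta(\tu)$.
\end{assumption}

\subsection{Discussion of the assumptions}

\noindent\textbf{The threshold.} If $q^*\notin[\beta(\tl),\beta(\tu)]$, no signal moves the price. Assumption~\ref{ass:main} excludes that case and the two endpoints.

\smallskip
\noindent\textbf{Participation.} As in \citet{Sun}, every type participates and the outside option is zero, even when the prior is discounted. A buyer who refuses to contract with $S_1$ is thus quoted $H$.

\smallskip
\noindent\textbf{Ties.} Sun lets an indifferent $S_2$ always discount. For $q^*<\E\beta$ the two conventions give the same problem. For $q^*\ge\E\beta$ his convention makes \eqref{eq:O} strict whenever the discount is withheld with positive probability. Some admissible mechanism has $G<0$, and mixing with it shows that $V$ is unchanged. The disclosure region is therefore the same under either convention.

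\section{Optimal Disclosure with Arbitrary Types}\label{sec:linear}

\begin{condition}[Linear exposure]\label{cond:lin}
$\beta(\theta)=\beta_0+\beta_1\theta$ with $\beta_1>0$.
\end{condition}

The intercept may be negative, so every positively correlated binary model qualifies. We extend $\beta$ to $\mathbb R$ by the same formula.

\subsection{The disclosure region}

Let $D_-$ be the set of $(r,\gamma)\in\mathbb R\times(0,\infty)$ such that, for every tail $T$,
\begin{equation}\label{eq:Dm}
\E[(r-\theta)^+;T]\le\gamma\,(R^*-R(T)),\qquad \gamma R(T)\le\E[(\theta-r)^+;T].
\end{equation}
Let $D_+$ be the set of $(r,\gamma)\in\mathbb R\times(0,\infty)$ such that, for every tail $T$,
\begin{equation}\label{eq:Dp}
\E[(\theta-r)^+;T^c]\le\gamma\,(R^*-R(T)),\qquad \gamma\,(R(T)-\tl)\le\E[(r-\theta)^+;T^c].
\end{equation}
Both sets depend on $F$ alone. Define
\[
\ql=\sup_{D_-}\{\beta(r)-\gamma\beta_0\},\qquad
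\qu=\max\Big\{\E\beta,\ \inf_{D_+}\{\beta(r)-\gamma\beta_0\}\Big\}.
\]
There is one exception. We set $\qu=\E\beta$ if a monopolist selling only the discount would serve everyone, that is, if
\begin{equation}\label{eq:all}
\beta(p)\,\Prob(\theta\ge p)\le\beta(\tl)\quad\text{for all }p\in\Theta.
\end{equation}

\begin{theorem}[The disclosure region]\label{thm:region}
Under Condition~\ref{cond:lin}, for every $F$ and every $\Delta>0$, disclosure is strictly optimal if and only if
\[
\ql<q^*<\qu .
\]
\end{theorem}

A pair $(r,\gamma)$ describes shadow prices. Delivering a unit of value through the discount rather than the good gains the seller $(r-\theta)/\gamma$ on type $\theta$. The first inequality in \eqref{eq:Dm} says that discounting low types does not repay the revenue lost on the good. The second says that selling the discount to high types as an add-on does not cover its shadow cost. The inequalities in \eqref{eq:Dp} make the same comparisons for withholding the discount. The theorem says that no other deviations from privacy need to be checked.

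\begin{corollary}[Two types]\label{cor:two}
Let $\Theta=\{\tl,\tu\}$, $\mu=\Prob(\theta=\tu)$, $\bar L=\beta(\tl)$ and $\bar H=\beta(\tu)$. Then $\qu=\E\beta$ and
\[
\ql=\begin{cases}
\max\{\bar L,\ \mu\bar H\}&\text{if }\mu\tu\ge\tl,\\
\max\{\bar L,\ \mu\bar H+(1-\mu\tu/\tl)\bar L\}&\text{if }\mu\tu<\tl.
\end{cases}
\]
For $(\tl,\tu)=(L,H)$ the region is $\max\{\bar L,\mu\bar H\}<q^*<\E\beta$, as in Theorem~1 of \citet{Sun}.
\end{corollary}

\begin{corollary}[Uniform types]\label{cor:unif}
Let $F$ be uniform on $[0,1]$. Then $\qu=\E\beta$ and
\[
\ql=\begin{cases}
(\beta_0+\beta_1)/2&\text{if }\beta_1\ge2\beta_0,\\
\beta_0+\beta_1^2/(8\beta_0)&\text{if }\beta_1<2\beta_0.
\end{cases}
\]
\end{corollary}

Sun's numerical example has $\beta=1/5+\theta/2$. There disclosure can create a discount for all $q^*\in(0.20,0.45)$, but it pays only for $q^*\in(0.35,0.45)$. In the example of Section~\ref{sec:example} the region is $(1/9,1/3)$, which reaches well beyond the prior $2/15$.

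\subsection{The structure of optimal disclosure}

Put $c=\Delta\beta_1$ and $\kappa=\min\{c,1\}$. Following Sun, write the buyer's payoff as $\theta z-\tau$, where $z=x+c\phi$ and $\tau=t-\Delta\beta_0\phi$. Any four tails $(T_1,T_2,T_3,A)$ define a \emph{simple mechanism}:
\begin{equation}\label{eq:simple}
\begin{aligned}
x&=\kappa\,(\ind_{T_1\cap A}+\ind_{T_3\setminus A})+(1-c)^+\ind_{T_2},\\
c\phi&=\kappa\,(\ind_{T_1\setminus A}+\ind_{T_3\cap A})+(c-1)^+\ind_{T_2},\\
\tau&=\kappa\,p(T_1)\ind_{T_1}+|1-c|\,p(T_2)\ind_{T_2}+\kappa\,p(T_3)\ind_{T_3},
\end{aligned}
\end{equation}
where an empty tail contributes nothing. The seller cuts the index $z$ into three slices and posts a price for each. She delivers the first slice as discount outside $A$ and as the good inside $A$. She delivers the third the other way round. Every simple mechanism has $x,\phi\in[0,1]$ and is admissible.

For $\lambda\ge0$ let $s=s_\lambda=[\beta_0-\lambda(\beta-q^*)]/\beta_1$, a nonincreasing function of $\theta$. Consider the three posted-price problems
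\begin{equation}\label{eq:M}
\begin{aligned}
M_1&=\max_T\{R(T)+\E[s^+;T]\},\\
M_2&=\max_T\{R(T)+\ind\{c>1\}\,\E[s;T]\},\\
M_3&=\max_T\{R(T)-\E[s^-;T]\}.
\end{aligned}
\end{equation}
Call a simple mechanism \emph{$s$-optimal} if each $T_j$ attains $M_j$ and $\{s<0\}\subseteq A\subseteq\{s\le0\}$. Define
\[
\Psi(\lambda)=\kappa M_1+|1-c|M_2+\kappa M_3-\lambda\Delta(q^*-\E\beta)^+ .
\]

\begin{theorem}[Three posted prices]\label{thm:menu}
Under Condition~\ref{cond:lin}, for every $F$ and every $\Delta>0$:
\begin{itemize}
\item[(i)] \emph{(Value.)} $\Psi$ has a minimizer $\lambda^*$ on $[0,\infty)$, and $V=\Psi(\lambda^*)$.
\item[(ii)] \emph{(Mechanism.)} $V$ is attained by a convex combination of two $s_{\lambda^*}$-optimal simple mechanisms that differ in at most one of their four tails.
\item[(iii)] \emph{(Menu size.)} This mechanism uses at most five contracts besides $(0,0,0)$. In some environments every optimal mechanism uses five.
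\end{itemize}
\end{theorem}

Sun's rationed mechanism is the case $T_1=[0,1]$ and $T_2=[1/2,1]$, with $T_3$ randomized between $[1/2,1]$ and $\emptyset$. His plateau condition says that these two tails tie in $M_3$. The next example has a different shape and shows that the bound in (iii) is sharp.

\begin{example}[Five contracts]\label{ex:five}
Let $\theta$ be uniform on $\{6,8,9,15,28\}$, let $\beta=(\theta-4)/24$, and let $(H,L)=(8,3)$. Then $c=5/24$ and $q^*=\beta(13)<\E\beta$. At $\lambda=1$ we have $s=9-\theta$. Multiplied by five, the objectives in \eqref{eq:M} are as follows.
\begin{center}
\begin{tabular}{lcccccc}
\toprule
Lowest type in $T$ & $6$ & $8$ & $9$ & $15$ & $28$ & none\\
\midrule
Problem 1 & $\mathbf{34}$ & $33$ & $27$ & $30$ & $28$ & $0$\\
Problem 2 & $30$ & $\mathbf{32}$ & $27$ & $30$ & $28$ & $0$\\
Problem 3 & $5$ & $7$ & $2$ & $5$ & $\mathbf{9}$ & $0$\\
\bottomrule
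\end{tabular}
\end{center}
The unique optimum gives the five types the pairs $(x,\phi)$
\[
(0,1),\quad(1-c,1),\quad(1-\tfrac34c,\tfrac34),\quad(1,0),\quad(1,1).
\]
\end{example}

\section{Nonlinear Exposure}\label{sec:curved}

When $\beta$ is not affine, incentive compatibility no longer reduces to monotonicity of an index, as \citet{Sun} shows by example. We work with the global incentive constraints directly.

\begin{condition}[Concave revenue]\label{cond:dmr}
$F$ has a continuous positive density $f$ on $[\tl,\tu]$. The function $J(\theta)=\theta f(\theta)-(1-F(\theta))$ is strictly increasing, with $J(\tl)<0$. The exposure $\beta$ is continuously differentiable, and $q^*<\E\beta$.
\end{condition}

The monopoly price $p^*$ is then the interior zero of $J$. Let $\sigma_\lambda=\beta-\theta\beta'-\lambda(\beta-q^*)$, which equals $\beta_1s_\lambda$ in the linear case. Define
\[
\Gamma(\lambda)=\max_{a\in[\tl,p^*]}\int_a^{p^*}\!(J\beta'+\sigma_\lambda^+f)\,d\theta
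+\int_{p^*}^{\tu}\!\sigma_\lambda^+f\,d\theta
+\max_{b\in[p^*,\tu]}\int_b^{\tu}\!(J\beta'-\sigma_\lambda^-f)\,d\theta .
\]
All three terms are nonnegative. For $a\le p^*\le b$ and a Borel function $e:\Theta\to[0,1]$, consider the allocation
\begin{equation}\label{eq:tangent}
(x,\phi)=\begin{cases}
(0,\,0)&\theta<a,\\
(\Delta\beta'(\theta)(1-e(\theta)),\ e(\theta))&a\le\theta<p^*,\\
(1-\Delta\beta'(\theta)e(\theta),\ e(\theta))&p^*\le\theta<b,\\
(1,\,1)&\theta\ge b.
\end{cases}
\end{equation}
The middle two rows exchange discount for good at each type's own marginal rate $\Delta\beta'(\theta)$.

\begin{theorem}[Nonlinear exposure]\label{thm:curved}
Under Condition~\ref{cond:dmr}, $\Gamma$ has a minimizer $\lambda^*$ on $[0,\infty)$. Write $\sigma=\sigma_{\lambda^*}$.
\begin{itemize}
\item[(i)] \emph{(Bound.)} $V\le R^*+\Delta\Gamma(\lambda^*)$. In particular, privacy is optimal if $\Gamma(\lambda^*)=0$.
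\item[(ii)] \emph{(Exact test.)} If $\beta$ is convex, then for every $\Delta>0$ disclosure is strictly optimal if and only if $\Gamma(\lambda^*)>0$.
\item[(iii)] \emph{(Solution.)} Suppose that $\Delta\beta'\le1$ and that
\begin{itemize}
\item[(a)] $\beta$ is convex on $[\tl,p^*]$, or $\sigma>0$ throughout that interval; and
\item[(b)] $\beta$ is concave on $[p^*,\tu]$, or $\sigma<0$ throughout that interval.
\end{itemize}
Then $V=R^*+\Delta\Gamma(\lambda^*)$. It is attained by a convex combination of two mechanisms of the form \eqref{eq:tangent}, in which $a,b$ attain the maxima in $\Gamma(\lambda^*)$ and $\ind\{\sigma>0\}\le e\le\ind\{\sigma\ge0\}$.
\item[(iv)] \emph{(Infinite menus.)} Suppose that $\Delta\beta'\le1$ and $V>R^*$. If $\beta$ is strictly convex and $\sigma(p^*)<0$, or if $\beta$ is strictly concave and $\sigma>0$ on $[\tl,p^*]$, then every optimal mechanism uses uncountably many contracts.
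\end{itemize}
\end{theorem}

\begin{example}[No finite menu is optimal]
Let $F$ be uniform on $[0,1]$, and let $\beta=(1+\theta^2)/2$, $\Delta=1$ and $q^*=14/27$. Then $\sigma_{12}=\frac{13}{2}(\frac19-\theta^2)$. The first integrand in $\Gamma(12)$ is positive and then negative on $[0,\frac12)$, with integral $77/648$, so $a=0$. The second term is zero. The third integrand is $\frac{13}{18}-\theta-\frac92\theta^2<0$, so $b=1$.

The resulting mechanism discounts the types below $1/3$. It supplies $x=\theta$ to the types in $[1/3,1/2)$ and $x=1$ to those above. Obedience binds, so it earns $R^*+\Gamma(12)=239/648$. By (i) it is optimal and $12$ minimizes $\Gamma$. By (iv) no finite menu earns as much.
\end{example}

\section{Correlated Buyers}\label{sec:pop}

These solutions carry Sun's incidence formulas beyond a binary source. Adopt his population model, in which a message $m$ moves the belief about another buyer $i$ to
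\[
q_i^m=q_i^0+\rho_i(\E[\beta\mid m]-\E\beta),\qquad\rho_i\ge0.
\]
Her wedge is the fall in expected deadweight loss, $W_i=D(q_i^0)-\E D(q_i^m)$, where $D(q)=L(1-q)\ind\{q>q^*\}$.

\begin{corollary}[Incidence]\label{cor:inc}
Implement an optimal mechanism with a discount message $d$ and a no-discount message $n$, and suppose $\pi=\E\phi\in(0,1)$. Then
\[
W_i=\begin{cases}
-(1-\pi)L(1-q_i^n)\ind\{q_i^n>q^*\}&\text{if }q_i^0\le q^*,\\
\pi L(1-q_i^d)\ind\{q_i^d\le q^*\}&\text{if }q_i^0>q^*.
\end{cases}
\]
\end{corollary}

The calculation is that of Sun's Theorem~3. Our results supply its inputs. Under linear exposure, Theorem~\ref{thm:menu} gives $\pi$ and the two posteriors. Theorem~\ref{thm:region} shows that a firm that stays silent when indifferent imposes no externality unless $\ql<q^*<\qu$.

\section{Conclusion}\label{sec:end}

Under increasing linear exposure, both the decision to disclose and an optimal mechanism are now determined for every compactly supported type distribution. The five-contract bound does not extend to nonlinear exposure, although an exact test for privacy extends to the convex case under Condition~\ref{cond:dmr}.

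We have not found an exact test for arbitrary increasing exposure. There we prove only that $\Gamma(\lambda^*)=0$ is sufficient for privacy. We also leave open the optimal mechanism outside the hypotheses of Theorem~\ref{thm:curved}(iii), where a contract in \eqref{eq:tangent} can attract distant types.

\appendix
\section{Proofs for Section~\ref{sec:linear}}

Write $y=c\phi$ and $\Lag_\lambda=\E t-\lambda\Delta G(\phi)$. Under Condition~\ref{cond:lin},
\begin{equation}\label{eq:lag}
\Lag_\lambda=\E[\tau+s_\lambda y]-\lambda\Delta(q^*-\E\beta)^+ .
\end{equation}

We use one compactness fact. Tails are ordered by inclusion, so any sequence of tails has a monotone subsequence $T_n$. Its indicators converge pointwise to the indicator of a tail $T$. Then $\E[h;T_n]\to\E[h;T]$ for every bounded $h$. Also $\limsup R(T_n)\le R(T)$, because $\limsup p(T_n)\le p(T)$ if $T\neq\emptyset$, and $F(T_n)\to0$ otherwise. In particular, the maxima defining $R^*$ and $M_j$ are attained.

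\begin{lemma}\label{lem:layers}
Let $s$ be bounded and nonincreasing, and define $M_j$ by \eqref{eq:M}. The maximum of $\E[\tau+sy]$ over admissible mechanisms is $\kappa M_1+|1-c|M_2+\kappa M_3$. Every $s$-optimal simple mechanism attains it.
\end{lemma}

\noindent\textbf{Proof.} Fix an admissible mechanism. Adding the incentive constraints between two types shows that $z$ is nondecreasing. So $Z_\ell=\{z>\ell\}$ is a tail for every $\ell$.

Take types $\theta^0<\dots<\theta^n=\theta$. The downward incentive constraints and $u(\theta^0)\ge0$ give
\[
u(\theta)\ge\sum_{i<n}(\theta^{i+1}-\theta^i)z(\theta^i)
=\int_0^{z(\theta)}\big(\theta-\min\{\theta^i:\theta^i\in Z_\ell\}\big)\,d\ell .
\]
Let these finite sets increase to a countable dense subset of $\Theta\cap[0,\theta]$ that includes all points isolated from the right. The minimum then decreases to $p(Z_\ell)$. Hence $\tau(\theta)\le\int_0^{z(\theta)}p(Z_\ell)\,d\ell$, and by Fubini's theorem $\E\tau\le\int_0^{1+c}R(Z_\ell)\,d\ell$.

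Since $x,\phi\in[0,1]$, we have $(z-1)^+\le y\le\min\{z,c\}$. Therefore
\begin{equation}\label{eq:point}
sy\le s^+\min\{z,c\}-s^-(z-1)^+
=s^+\int_0^c\ind_{Z_\ell}\,d\ell-s^-\int_1^{1+c}\ind_{Z_\ell}\,d\ell .
\end{equation}
Adding the two bounds,
\begin{equation}\label{eq:layer}
\E[\tau+sy]\le\int_0^{1+c}\Big(R(Z_\ell)+\ind\{\ell<c\}\E[s^+;Z_\ell]-\ind\{\ell>1\}\E[s^-;Z_\ell]\Big)d\ell .
\end{equation}
The points $c$ and $1$ cut $[0,1+c]$ into intervals of lengths $\kappa$, $|1-c|$ and $\kappa$. On these the integrand is at most $M_1$, $M_2$ and $M_3$, respectively. This proves the upper bound.

In an $s$-optimal simple mechanism,
\begin{align*}
\E\tau&=\kappa R(T_1)+|1-c|R(T_2)+\kappa R(T_3),\\
sy&=\kappa s^+\ind_{T_1}+(c-1)^+s\ind_{T_2}-\kappa s^-\ind_{T_3}.
\end{align*}
So the bound is attained. $\square$

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:menu}.} By \eqref{eq:lag} and Lemma~\ref{lem:layers}, $\Psi(\lambda)$ is the maximum of $\Lag_\lambda$ over admissible mechanisms. Hence $V\le\Psi(\lambda)$ for all $\lambda\ge0$. Since $G$ is bounded, $\Psi$ is Lipschitz.

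\emph{Step 1 (strict feasibility).} Take $T_1=\Theta$, $T_3=\emptyset$ and $A=\{\beta\ge q^*\}$. If $q^*<\E\beta$, take $T_2=\emptyset$, so that $G=-(\kappa/c)\E(q^*-\beta)^+$. Otherwise take $T_2=\Theta$, so that $G=-(\kappa/c)\E(\beta-q^*)^+$. In both cases $G<0$ by Assumption~\ref{ass:main}. Thus $\Psi(\lambda)\to\infty$ as $\lambda\to\infty$, and a minimizer $\lambda^*$ exists.

\emph{Step 2 (one-sided limits).} Let $N_n$ be an $s_{\lambda_n}$-optimal simple mechanism, where $\lambda_n\ge0$. Then
\begin{equation}\label{eq:sign}
\Psi(\lambda_n)\ge\Psi(\lambda^*)\ge\Lag_{\lambda^*}(N_n)=\Psi(\lambda_n)+(\lambda_n-\lambda^*)\Delta G(N_n).
\end{equation}
So $(\lambda_n-\lambda^*)G(N_n)\le0$. Let $\lambda_n\downarrow\lambda^*$, and pass to a subsequence along which all four tails converge. Because $s_{\lambda_n}\to s_{\lambda^*}$ uniformly, the compactness fact shows that the limit $N$ is $s_{\lambda^*}$-optimal and has $G(N)\le0$.

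If $\lambda^*=0$, then $N$ is feasible and earns $\Psi(0)$, which proves (i) and (ii). If $\lambda^*>0$, letting $\lambda_n\uparrow\lambda^*$ gives an $s_{\lambda^*}$-optimal $N'$ with $G(N')\ge0$.

\emph{Step 3 (one randomization).} Change $N$ into $N'$ one tail at a time. The definition of $s$-optimality restricts each tail separately, so every mechanism along the way is $s_{\lambda^*}$-optimal. Some consecutive pair has $G\le0$ and $G\ge0$. A convex combination of that pair is admissible, has $G=0$, and earns $\Lag_{\lambda^*}=\Psi(\lambda^*)$. This proves (i) and (ii).

\emph{Step 4 (menu size).} The pair involves at most five tails, which cut $\Theta$ into at most six cells. The contract is constant on each cell. It is $(0,0,0)$ on the cell outside all five tails.

For sharpness, take Example~\ref{ex:five}. The listed allocation mixes the $s_1$-optimal mechanisms with $A=\{15,28\}$ and $A=\{9,15,28\}$. It has $G=0$, because $\sum(\theta-13)\phi(\theta)=-7-5-3+15=0$. Hence $V=\Psi(1)$.

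Any optimum must therefore have $G=0$ and equality in \eqref{eq:point}, and its tails $Z_\ell$ must maximize the integrand of \eqref{eq:layer} for almost every $\ell$. The maximizers in the table are unique, so $z=(c,1,1,1,1+c)$. Equality in \eqref{eq:point} fixes $\phi$ at every type but $9$, and $G=0$ forces $\phi(9)=3/4$. $\square$

\medskip
Let $P_0$ and $P_1$ be the mechanisms that sell the good to a monopoly tail $T^*$ and set $\phi\equiv0$ and $\phi\equiv1$, respectively. Under $P_1$ every type also pays $\Delta\beta(\tl)$.

\begin{lemma}\label{lem:priv}
Let $s$ be bounded and nonincreasing. Then $P_0$ maximizes $\E[\tau+sy]$ if and only if, for all tails $T$,
\[
\E[s^+;T]\le R^*-R(T)\quad\text{and}\quad R(T)\le\E[s^-;T].
\]
Likewise $P_1$ maximizes it if and only if, for all tails $T$,
\[
\E[s^-;T^c]\le R^*-R(T)\quad\text{and}\quad R(T)-\tl\le\E[s^+;T^c].
\]
\end{lemma}

\noindent\textbf{Proof.} For any tail $T$, the sets $T\cup T^*$ and $T\cap T^*$ are $T$ and $T^*$ in some order. Hence
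\[
R(T)+\E[s;T]+R^*\le R(T\cup T^*)+\E[s^+;T\cup T^*]+R(T\cap T^*)-\E[s^-;T\cap T^*].
\]
So $M_2\le M_1+M_3-R^*$ when $c>1$. When $c\le1$, $M_2=R^*$.

The value of $P_0$ is $R^*$. We always have $M_1\ge R^*$, $M_3\ge0$ and $M_2\ge0$. By Lemma~\ref{lem:layers} and the preceding paragraph, $P_0$ is a maximizer if and only if $M_1=R^*$ and $M_3=0$. These are the first two conditions.

The value of $P_1$ is $R^*+c(\tl+\E s)$. We always have $M_1\ge\tl+\E s^+$ and $M_3\ge R^*-\E s^-$. When $c>1$ we also have $M_2\ge\tl+\E s$. With the weights of Lemma~\ref{lem:layers}, these bounds add up to the value of $P_1$. So, by the first paragraph again, $P_1$ is a maximizer if and only if $M_1=\tl+\E s^+$ and $M_3=R^*-\E s^-$. These are the last two conditions. $\square$

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:region}.} We hold $\Delta$ fixed and treat $q^*$ as a parameter. Let $q_+$ be the infimum over $D_+$ in the definition of $\qu$. For $\gamma>0$ and $q=\beta(r)-\gamma\beta_0$, direct substitution gives
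\begin{equation}\label{eq:id}
\E t-\frac{\Delta}{\gamma}\E[(\beta-q)\phi]=\E\Big[\tau+\frac{r-\theta}{\gamma}\,y\Big].
\end{equation}
By Lemma~\ref{lem:priv}, $P_0$ maximizes \eqref{eq:id} exactly when $(r,\gamma)\in D_-$, and $P_1$ exactly when $(r,\gamma)\in D_+$.

\emph{Step 1 (a zero multiplier).} At $\lambda=0$, $s$ is the constant $\beta_0/\beta_1$ and $\E[\tau+sy]=\E t$. The conditions for $P_0$ would force $s\le0$, and then $\beta(p(T))F(T)\le0$ for every nonempty tail. This is false, so $P_0$ never maximizes $\Lag_0$.

We claim that $P_1$ maximizes $\Lag_0$ if and only if \eqref{eq:all} holds. Note that \eqref{eq:all} says $R(T)+sF(T)\le\tl+s$ for all $T$. If $s\ge0$, the conditions for $P_1$ reduce to this inequality. If $s<0$, they reduce to this inequality together with $R^*=\tl$, which it implies. The claim follows. So under \eqref{eq:all}, privacy is optimal for all $q^*\ge\E\beta$.

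\emph{Step 2 (necessary conditions for privacy).} Suppose $V=V_0$. The privacy mechanism is $P_0$ if $q^*<\E\beta$ and $P_1$ otherwise. It has $G=0$, so by Theorem~\ref{thm:menu} it maximizes $\Lag_{\lambda^*}$. By Step~1, $\lambda^*>0$ unless $q^*\ge\E\beta$ and \eqref{eq:all} holds.

When $\lambda^*>0$, put $\gamma=1/\lambda^*$ and define $r$ by $q^*=\beta(r)-\gamma\beta_0$. Then $\Lag_{\lambda^*}$ equals \eqref{eq:id} up to a constant. If $q^*<\E\beta$, we obtain $(r,\gamma)\in D_-$ and so $q^*\le\ql$. If $q^*\ge\E\beta$, we obtain $(r,\gamma)\in D_+$ and so $q^*\ge q_+$.

\emph{Step 3 (sufficient conditions).} Suppose $q^*\le\E\beta$ and $q^*<\ql$. Choose $(r,\gamma)\in D_-$ with $q\ge q^*$. Every feasible mechanism has $\E[(\beta-q)\phi]\le0$. Its revenue is therefore at most \eqref{eq:id}, which is at most its value $R^*$ at $P_0$. So $V=R^*$.

Suppose $q^*\ge\E\beta$ and $q^*>q_+$. Choose $(r,\gamma)\in D_+$ with $q\le q^*$. Every feasible mechanism has
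\[
\E t\le\E t+\frac{\Delta}{\gamma}\E[(\beta-q)(1-\phi)].
\]
The right side is \eqref{eq:id} plus a constant. It is maximized at $P_1$, where it equals $V_0$. So $V=V_0$.

These conclusions extend to $q^*=\ql$ and $q^*=q_+$, respectively. Otherwise, mix an improving mechanism with a little of one that has $G<0$. The mixture still improves, and it remains feasible when $q^*$ moves slightly down in the first case or up in the second. This contradicts what was just shown.

\emph{Step 4 (the interval).} By Steps 1--3, disclosure is strictly optimal if and only if $\ql<q^*<\E\beta$ or $\E\beta\le q^*<\qu$. If $\ql<\E\beta$, this is the stated interval. If $\ql\ge\E\beta$, Step~3 gives $V=R^*\le V_0$ at $q^*=\E\beta$. Then $\qu=\E\beta$, and both descriptions give the empty set. $\square$

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:two}.} If $\mu\tu\ge\tl$, then \eqref{eq:Dm} reduces to
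\[
r\le\min\{\tl+\gamma(\mu\tu-\tl)/(1-\mu),\ (1-\gamma)\tu\}.
\]
If $\mu\tu<\tl$, it reduces to $r\le\min\{\tl,\ \E\theta-\gamma\tl,\ (1-\gamma)\tu\}$.

Along this boundary the objective is piecewise linear in $\gamma$ and tends to $\bar L$ as $\gamma\downarrow0$. The first kink is at $(\mu\tu,\,1-\mu)$ in the first case and at $(\tl,\,\mu(\tu-\tl)/\tl)$ in the second. The values there are $\mu\bar H$ and $\mu\bar H+(1-\mu\tu/\tl)\bar L$. Beyond the kink the slope is $-\bar L$ or $-\bar H$. This gives $\ql$. Substitution shows that the kink also satisfies \eqref{eq:Dp}. Its value is at most $\E\beta$, so $\qu=\E\beta$.

Now let $(\tl,\tu)=(L,H)$. The first case is Sun's formula. In the second case $\mu<q^*$, and $\bar L<q^*$ gives $\mu\bar H\le\mu\bar H+(1-\mu/q^*)\bar L<q^*$. So both lower bounds are satisfied and the regions agree. $\square$

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:unif}.} For $T=[p,1]$ we have $R^*-R(T)=(p-\frac12)^2$. The first inequality in \eqref{eq:Dm} forces $r\le\frac12$. It is then tightest at $p=0$, where it reads $\gamma\ge2(r^+)^2$.

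The second inequality forces $\gamma\le1-r$, on letting $p\uparrow1$. This also suffices, since for $r\le\frac12$,
\[
\E[(\theta-r)^+;T]\ge(1-p)\big(\tfrac{1+p}{2}-r\big)\ge(1-r)\,p(1-p).
\]
As $\beta_0\ge0$ and $2r^2\le1-r$ on $[0,\frac12]$, we get $\ql=\max_{0\le r\le1/2}(\beta_0+\beta_1r-2\beta_0r^2)$. This is the stated formula. Finally, $(\frac12,\frac12)\in D_+$, and its value $(\beta_0+\beta_1)/2$ is at most $\E\beta$. $\square$

\section{Proofs for Sections~\ref{sec:curved}--\ref{sec:pop}}

\noindent\textbf{Proof of Theorem~\ref{thm:curved}.} The function $\Gamma$ is continuous. Taking $a=\tl$ and $b=\tu$ shows that $\Gamma(\lambda)\ge\lambda\E(q^*-\beta)^+-C$ for a constant $C$. So a minimizer exists.

In an admissible mechanism $u$ is Lipschitz, and $u'=x+\Delta\beta'\phi$ almost everywhere by the envelope theorem \citep{MS}. Thus $t=\theta u'-u+\Delta(\beta-\theta\beta')\phi$ almost everywhere. Integrating by parts,
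\begin{equation}\label{eq:lag2}
\Lag_\lambda=-u(\tl)+\int_{\tl}^{\tu}Ju'\,d\theta+\Delta\int_{\tl}^{\tu}\sigma_\lambda\phi f\,d\theta .
\end{equation}

\emph{Step 1 (global constraints).} Define the nondecreasing functions $\hat\phi(\theta)=\sup_{\theta'\le\theta}\phi(\theta')$ and $\check\phi(\theta)=\inf_{\theta'\ge\theta}\phi(\theta')$. We claim that
\begin{align*}
h(\theta)&\equiv u(\theta)-u(\tl)-\Delta\int_{\tl}^{\theta}\beta'\hat\phi\ \ge0,\\
g(\theta)&\equiv u(\theta)-u(\tu)+(\tu-\theta)+\Delta\int_{\theta}^{\tu}\beta'\check\phi\ \ge0 .
\end{align*}
Fix $\eta>0$ and let $\theta$ be the smallest minimizer of the continuous function $h+\eta\Delta\beta$. Suppose $\theta>\tl$. Choose $\theta'<\theta$ with $\phi(\theta')\ge\sup_{[\tl,\theta)}\phi-\eta$. Type $\theta$ can report $\theta'$, and $x\ge0$, so
\[
u(\theta)-u(\theta')\ge\Delta\phi(\theta')\,(\beta(\theta)-\beta(\theta'))\ge\Delta\int_{\theta'}^{\theta}\beta'(\hat\phi-\eta).
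\]
Then $\theta'$ is also a minimizer, a contradiction. So the minimum is at $\tl$, and letting $\eta\downarrow0$ gives $h\ge0$.

Next let $\theta$ be the largest minimizer of $g-\eta\Delta\beta$, and suppose $\theta<\tu$. Choose $\theta'>\theta$ with $\phi(\theta')\le\inf_{(\theta,\tu]}\phi+\eta$. Type $\theta$ can report $\theta'$, and $x\le1$, so
\[
u(\theta')-u(\theta)\le\theta'-\theta+\Delta\int_{\theta}^{\theta'}\beta'(\check\phi+\eta).
\]
Again $\theta'$ is a minimizer, a contradiction. Letting $\eta\downarrow0$ gives $g\ge0$.

\emph{Step 2 (part (i)).} We have $J(p^*)=h(\tl)=g(\tu)=0$, and $J$ is increasing. Hence
\begin{equation}\label{eq:parts}
\int_{\tl}^{p^*}Jh'=-\int_{\tl}^{p^*}h\,dJ\le0,\qquad
\int_{p^*}^{\tu}Jg'=-\int_{p^*}^{\tu}g\,dJ\le0 .
\end{equation}
Also, pointwise,
\begin{equation}\label{eq:pw}
\sigma_\lambda\phi\le\sigma_\lambda^+\hat\phi\ \text{ below }p^*,\qquad
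\sigma_\lambda\phi\le\sigma_\lambda^+-\sigma_\lambda^-\check\phi\ \text{ above }p^* .
\end{equation}
Insert these in \eqref{eq:lag2}, and use $u(\tl)\ge0$ and $\int_{p^*}^{\tu}J=R^*$. This gives
\[
\frac{\Lag_\lambda-R^*}{\Delta}\le\int_{\tl}^{p^*}(J\beta'+\sigma_\lambda^+f)\hat\phi+\int_{p^*}^{\tu}\sigma_\lambda^+f+\int_{p^*}^{\tu}(J\beta'-\sigma_\lambda^-f)\check\phi .
\]
A nondecreasing function with values in $[0,1]$ is an average of indicators of tails. So the right side is at most $\Gamma(\lambda)$, which proves (i).

\emph{Step 3 (construction).} Take $\varepsilon\in(0,1]$ such that $\delta=\varepsilon\Delta$ satisfies $\delta\beta'\le1$. In \eqref{eq:tangent}, replace $\Delta$ by $\delta$ in $x$ and multiply $\phi$ by $\varepsilon$. Choose payments so that truthful payoffs are
\[
u(\theta)=\delta\big(\beta(\min\{\theta,p^*\})-\beta(a)\big)^++(\theta-p^*)^++\delta\big(\beta(\theta)-\beta(b)\big)^+ .
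\]
Assume that $\beta$ is convex on $[\tl,p^*]$ or $e\equiv1$ there. Assume also that $\beta$ is concave on $[p^*,\tu]$ or $e\equiv0$ there. We show that the mechanism is admissible. Let $w(\theta)$ be type $\theta$'s payoff from a report $\theta'$, and write $e=e(\theta')$.

If $\theta'<a$, then $w=0\le u$.

If $a\le\theta'<p^*$, then $w$ averages $\delta(\beta-\beta(a))$ and its tangent at $\theta'$, with weights $e$ and $1-e$. So $w\le u$ on $[\tl,p^*]$. Above $p^*$ we have $w'\le1\le u'$, so $w\le u$ there too.

If $p^*\le\theta'<b$, then
\[
w(\theta)=u(p^*)+\theta-p^*+e\delta\big[\beta(\theta)-\beta(\theta')-\beta'(\theta')(\theta-\theta')\big].
\]
If $\theta'\ge b$, then $w(\theta)=u(p^*)+\theta-p^*+\delta(\beta(\theta)-\beta(b))$. In both cases $w\le u$ on $[p^*,\tu]$. Below $p^*$ we have $w'\ge\delta\beta'\ge u'$, so $w\le u$ there too.

If in addition $a,b$ attain the maxima in $\Gamma(\lambda)$ and $\sigma_\lambda e=\sigma_\lambda^+$, then \eqref{eq:lag2} gives
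\begin{equation}\label{eq:attain}
\Lag_\lambda=R^*+\varepsilon\Delta\Gamma(\lambda).
\end{equation}

\emph{Step 4 (part (ii)).} Given (i), it remains to show that $V=R^*$ implies $\Gamma(\lambda)=0$ for some $\lambda\ge0$. Step~3 with $a=\tl$, $b=\tu$ and $e=\ind\{\theta<p^*,\ \beta<q^*\}$ gives an admissible mechanism with $G<0$. Admissible mechanisms form a convex set on which $\E t$ and $G$ are affine. For such a program, strict feasibility and a finite value imply that $\sup\Lag_\lambda=V$ for some $\lambda\ge0$ \citep[Section~8.3, Theorem~1]{Luenberger}. So $\Lag_\lambda\le R^*$ for every admissible mechanism.

Suppose $\sigma_\lambda(p^*)>0$, and let $k=\max\beta'$. Assign $(x,\phi)=(0,0)$ below $p^*$, then $(1-\delta k,\varepsilon)$ on $[p^*,p^*+\eta)$, and $(1,0)$ above. Price the first contract at zero and the others so that the two boundary types are indifferent. The three payoffs have ordered slopes $0\le1-\delta(k-\beta')\le1$, so the mechanism is admissible. By \eqref{eq:lag2},
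\[
\Lag_\lambda-R^*=\delta\int_{p^*}^{p^*+\eta}\big[\sigma_\lambda f-(k-\beta')J\big].
\]
Since $J(p^*)=0$, this is positive for small $\eta$, a contradiction. Hence $\sigma_\lambda(p^*)\le0$.

For convex $\beta$ and $\theta\ge0$, the function $\beta-\theta\beta'$ is nonincreasing, and so is $\sigma_\lambda$. Thus $e=\ind\{\sigma_\lambda>0\}$ vanishes on $[p^*,\tu]$, and Step~3 applies. Now \eqref{eq:attain} forces $\Gamma(\lambda)=0$.

\emph{Step 5 (part (iii)).} Conditions (a) and (b) continue to hold for $\lambda$ near $\lambda^*$. For such $\lambda$, Steps~2 and~3 with $\varepsilon=1$ and $e=\ind\{\sigma_\lambda>0\}$ show that the maximum of $\Lag_\lambda$ is $R^*+\Delta\Gamma(\lambda)$. Take these maximizers along $\lambda_n\downarrow\lambda^*$. As in \eqref{eq:sign}, they have $G\le0$.

Pass to a subsequence along which $a_n$ and $b_n$ converge and $e_n$ converges weakly$^*$ in $L^\infty$. The limits $a,b$ attain the maxima in $\Gamma(\lambda^*)$. The limit $e$ has a Borel version with $\ind\{\sigma>0\}\le e\le\ind\{\sigma\ge0\}$. The limiting mechanism has $G\le0$. By Step~3 it is admissible and satisfies \eqref{eq:attain} at $\lambda^*$.

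If $\lambda^*=0$, this mechanism is optimal. Otherwise $\lambda_n\uparrow\lambda^*$ gives a second such mechanism with $G\ge0$. A convex combination with $G=0$ earns $R^*+\Delta\Gamma(\lambda^*)$.

\emph{Step 6 (part (iv)).} In both cases (a) and (b) hold. So an optimal mechanism gives equality in \eqref{eq:parts}, and almost everywhere in \eqref{eq:pw}, at $\lambda^*$. As $J$ is strictly increasing, $h=0$ below $p^*$ and $g=0$ above it. Note also that if $\phi$ is almost everywhere equal to a nondecreasing function, then $G\ge(\E\beta-q^*)\E\phi$. Obedience would then force $\phi=0$ almost everywhere, and revenue would be at most $R^*$. So an optimal $\phi$ is not of this kind.

Take the convex case. Above $p^*$ we have $\sigma<0$, so $\phi=\check\phi$ almost everywhere there. By the preceding paragraph, $\hat\phi$ cannot vanish throughout $[\tl,p^*)$. Hence $\hat\phi>0$ and $\sigma<0$ on an interval just below $p^*$. Almost everywhere on that interval, $\phi=0$ and $x=u'=\Delta\beta'\hat\phi$. This function is strictly increasing.

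Take the concave case. Below $p^*$ we have $\phi=\hat\phi$ almost everywhere. So $\check\phi$ cannot equal $1$ throughout $(p^*,\tu]$. Hence $\check\phi<1$ and $\sigma>0$ on an interval just above $p^*$. Almost everywhere on that interval, $\phi=1$ and $x=1-\Delta\beta'(1-\check\phi)$. This function is again strictly increasing.

In either case $x$ takes uncountably many values. $\square$

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:inc}.} Obedience orders the two posteriors, so $q_i^d\le q_i^0\le q_i^n$. If $q_i^0\le q^*$, only message $n$ can create deadweight loss, which gives the first line. If $q_i^0>q^*$, then
\[
D(q_i^0)=\pi L(1-q_i^d)+(1-\pi)D(q_i^n),
\]
because the posteriors average to $q_i^0$. Subtracting $\E D(q_i^m)$ gives the second line. $\square$

\end{document}
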